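\documentclass[onecolumn,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\w}{\textnormal{w}}
\newcommand{\s}{\textnormal{s}}
\newcommand{\Kw}{\mathcal{K}_\w}
\newcommand{\Ks}{\mathcal{K}_\s}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\Rsym}{R_{\textnormal{sym},\set{S}}}

\begin{document}
\title{A Short Proof of the Capacity-Memory Bounds for Broadcast Channels with Receiver Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a broadcast channel whose receivers fill local caches before their demands are known. Saeedi Bidokhti, Wigger and Timo proved a lower bound on the \emph{capacity-memory tradeoff} of packet-erasure networks with weak and strong receivers, and an upper bound for all stochastically degraded broadcast channels. We give short proofs of both bounds at full strength.

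For the upper bound we freeze the cache contents and convert the caching scheme into an ordinary broadcast code. The only tool is an elementary binning lemma. No information inequalities, auxiliary random variables or capacity formulas are needed, and the bound turns out to hold for every discrete memoryless broadcast channel, degraded or not. For the lower bound we replace the three delivery subphases of the original scheme by one rule, which is analysed by counting linear equations.
\end{abstract}

\section{Introduction}

A server holds $D$ files and must deliver one of them to each of $K$ users over a noisy broadcast channel (BC). At a quiet hour, before the users have chosen their files, it may write into a cache memory at each user. The \emph{capacity-memory tradeoff} is the largest file rate that can then be supported for all demands, as a function of the cache sizes.

Maddah-Ali and Niesen~\cite{MN} studied this question for a noiseless link. In their \emph{coded caching} scheme, one XOR of file pieces serves several users at once. Saeedi Bidokhti, Wigger and Timo~\cite{SWT}, continuing~\cite{TW}, treated a packet-erasure BC in which only the weak receivers have caches. Their main result is a pair of bounds on the tradeoff.\footnote{Theorem and lemma numbers of \cite{SWT} refer to the arXiv version of May 2016. We do not revisit its additional results on two files and on all-equal demands.} The lower bound \cite[Thm.~5]{SWT} combines coded caching with \emph{piggyback coding}, in which a codeword for weak receivers also carries data that they have cached and that strong receivers want. The upper bound \cite[Thms.~7 and~9]{SWT} says that, for a stochastically degraded BC and any nonempty set $\set{S}$ of receivers,
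\begin{equation}\label{eq:intro}
C(M_1,\ldots,M_K)\le \Rsym+\frac{1}{D}\sum_{k\in\set{S}}M_k .
\end{equation}
Here $M_k$ is the cache size of receiver~$k$, and $\Rsym$ is the symmetric capacity to the receivers in $\set{S}$ without caches.

Both bounds were later improved. Mohammadi Amiri and G\"und\"uz~\cite{AG} added further layers to the coding scheme. Saeedi Bidokhti, Wigger and Yener~\cite{SWY} found new schemes and a sharper converse for degraded BCs, again by way of auxiliary random variables. We do not recover that sharper converse. Our aim is to prove the two bounds of~\cite{SWT} with as little machinery as possible.

\emph{Upper bound:} The proof of \eqref{eq:intro} in \cite{SWT} has four stages. It derives single-letter constraints with $K$ auxiliary random variables (Lemma~10 there). It averages over demands and applies Han's inequality (Lemma~11). It perturbs the auxiliaries so as to equalise the cache terms (Lemma~12). Finally, it invokes the coding theorem for degraded BCs.

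We use none of these stages. By the pigeonhole principle, many libraries are delivered reliably and produce the \emph{same} cache contents. If the transmitter uses only those libraries, the cache contents can be built into the decoders. Binning each file separately turns this set of libraries into $D$ freely selectable indices, and the \emph{total} loss in rate is the size of the caches. Cycling through $D$ demand vectors gives each receiver one index of every type in $D$ blocks. This is where the factor $1/D$ comes from. The argument does not use degradedness, so it proves \eqref{eq:intro} for all discrete memoryless BCs. We have not seen this extension stated before.

\emph{Lower bound:} Here the coding ideas are those of \cite{MN} and \cite{SWT}, and the simplification lies in the description and the analysis. For each set of weak receivers we send random linear combinations of one XOR and of the pieces that this set has cached for the strong receivers. This rule covers the three subphases of~\cite{SWT}, the two extreme rate-memory pairs, and time-sharing.

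Section~\ref{sec:def} fixes the model, and Section~\ref{sec:previous} describes the earlier work on which we draw. The two bounds for the erasure network are stated in Section~\ref{sec:results}. Section~\ref{sec:scheme} proves the lower bound. Section~\ref{sec:upper} proves the upper bound for general BCs, with the binning lemma proved in the appendix.

\section{Problem Definition}\label{sec:def}

\subsection{Notation}
We write $[L]:=\{1,\ldots,L\}$. Bit strings are vectors over the binary field, with addition denoted by $\oplus$. The logarithm $\log$ is binary and $\ln$ is natural.

\subsection{Message and channel models}
There are $K$ receivers and $D\ge K$ files $W_1,\ldots,W_D$. For blocklength $n$ and rate $R$, the files are independent and uniform on $\set{W}:=[\lfloor 2^{nR}\rfloor]$. We call a value $\wv=(w_1,\ldots,w_D)\in\set{W}^D$ of the files a \emph{library}. The channel is a discrete memoryless BC $P_{Y_1\cdots Y_K|X}$.

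\subsection{Caching and delivery phases}
In the caching phase, receiver $k$ stores
\[
V_k=g_k(W_1,\ldots,W_D)\in[\lfloor 2^{nM_k}\rfloor].
\]
A demand vector $\dv=(d_1,\ldots,d_K)\in[D]^K$ is then announced to all terminals. In the delivery phase, the channel input is $X^n=f_\dv(W_1,\ldots,W_D)$, and receiver~$k$ estimates $W_{d_k}$ by $\varphi_{k,\dv}(Y_k^n,V_k)$. An error occurs if some estimate is wrong.

\subsection{Capacity-memory tradeoff}
A rate $R$ is \emph{achievable} with cache sizes $M_1,\ldots,M_K$ if, for each $\epsilon>0$, there are arbitrarily large $n$ and functions $g_k,f_\dv,\varphi_{k,\dv}$ whose error probability is below $\epsilon$ for every $\dv$. This probability is taken over the files and the channel noise.

\begin{definition}
The \emph{capacity-memory tradeoff} $C(M_1,\ldots,M_K)$ is the supremum of the achievable rates.
\end{definition}

For nonempty $\set{S}\subseteq[K]$, let $M_{\set{S}}:=\sum_{k\in\set{S}}M_k$. Let $\Rsym$ be the supremum of the rates $R$ such that independent uniform messages of rate $R$, one for each receiver in $\set{S}$, can be sent with vanishing error probability when there are no caches.

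\subsection{The erasure network}
In a packet-erasure BC the input is a packet of $F$ bits. Receiver~$k$ sees an erasure symbol with probability $\delta_k$, and sees the packet otherwise. The \emph{erasure network} of~\cite{SWT} has two groups of receivers:
\begin{itemize}
\item a set $\Kw$ of $K_\w\ge1$ weak receivers, each with erasure probability $\delta_\w$ and cache size $M$;
\item a set $\Ks$ of $K_\s\ge1$ strong receivers, each with erasure probability $\delta_\s\le\delta_\w$ and no cache.
\end{itemize}
Its tradeoff is denoted by $C(M)$. The bounds of \cite{SWT} have $1-\delta_\w$ in their denominators, so we take $\delta_\w<1$. We abbreviate
\[
C_\w:=F(1-\delta_\w),\qquad C_\s:=F(1-\delta_\s).
\]

\section{Previous Related Results}\label{sec:previous}

\subsection{Capacity of packet-erasure BCs}
We quote one classical result. As in \cite{SWT}, it is used to evaluate $\Rsym$ for erasure channels. It plays no role in the proof of the general upper bound, nor in our proof of the lower bound.

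\begin{proposition}[\cite{UW,DH}]\label{prop:erasure}
For a packet-erasure BC with erasure probabilities $\delta_k<1$ and no caches,
\[
\Rsym=F\bigg(\sum_{k\in\set{S}}\frac{1}{1-\delta_k}\bigg)^{-1}.
\]
\end{proposition}

\subsection{Coded caching and piggyback coding}
Indexing file pieces by sets of receivers, and the XORs in \eqref{eq:xor} below, are due to~\cite{MN}. Encoding such an XOR jointly with cached data for the strong receivers is due to~\cite{TW,SWT}, and is related to Tuncel's coding for BCs with side information~\cite{Tuncel}. Pieces indexed by sets of many different sizes are used in~\cite{AG}. Random linear codes for erasure channels go back to Elias~\cite{Elias}.

\subsection{Freezing a variable and binning the messages}
The closest precedent that we know for our converse comes from network coding. To bound the effect of removing a link, Jalali, Effros and Ho~\cite{JEH} fix the value carried by that link and re-encode the messages, using the capacity region of the deterministic BC. Willems~\cite{Willems} and Langberg and Effros~\cite{LE} partition message sets so that every product of bins contains a reliably decoded message tuple.

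In the results of \cite{JEH} and \cite{LE}, \emph{each} message loses the full rate of the frozen variable. For our problem that would give $M_{\set{S}}$ in place of $M_{\set{S}}/D$. Lemma~\ref{lem:bin} below allows the number of bins to depend on the file, and incurs the loss only once. It can be viewed as a one-shot form of a corner point of the deterministic BC's capacity region. Its ingredients are standard: selecting fibres by their size (compare~\cite{Alon}) and random colouring (compare~\cite{Ahlswede}).

\section{Results for Arbitrary Demands}\label{sec:results}

\subsection{General lower bound}
Put
\[
\rho:=\frac{C_\s-C_\w}{K_\s C_\w}=\frac{\delta_\w-\delta_\s}{K_\s(1-\delta_\w)},
\qquad
q_t:=\frac{K_\w-t+1}{t},
\]
and define the rate-memory pairs
\begin{subequations}\label{eq:pairs}
\begin{align}
R_0&:=\Big(\frac{K_\w}{C_\w}+\frac{K_\s}{C_\s}\Big)^{-1}, & M_0&:=0,\label{eq:pair0}\\
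R_t&:=\frac{C_\w(1+q_t\rho)}{q_t(1+q_{t+1}\rho)+K_\s C_\w/C_\s}, &
M_t&:=R_t\frac{D}{K_\w}\Big(t-\frac{1}{1+q_t\rho}\Big),\quad t\in[K_\w],\label{eq:pairt}\\
R_{K_\w+1}&:=\frac{C_\s}{K_\s}, & M_{K_\w+1}&:=D\,\frac{C_\s}{K_\s}.\label{eq:pairlast}
\end{align}
\end{subequations}

\begin{theorem}[{Lower bound, \cite[Thm.~5]{SWT}}]\label{thm:lower}
In the erasure network, $C(M)\ge R$ for every pair $(R,M)$ in the convex hull of the pairs $(R_t,M_t)$, $t=0,\ldots,K_\w+1$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:scheme}.
\end{IEEEproof}

\subsection{General upper bound}
\begin{theorem}[{Upper bound, \cite[Thm.~7]{SWT}}]\label{thm:upper}
In the erasure network,
\[
C(M)\le\min_{k_\w\in\{0,\ldots,K_\w\}}\bigg\{\Big(\frac{k_\w}{C_\w}+\frac{K_\s}{C_\s}\Big)^{-1}+\frac{k_\w M}{D}\bigg\}.
\]
\end{theorem}
\begin{IEEEproof}
Apply Theorem~\ref{thm:general} of Section~\ref{sec:upper} to a set $\set{S}$ made up of $k_\w$ weak receivers and all strong receivers. Then insert Proposition~\ref{prop:erasure}.
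\end{IEEEproof}

\subsection{Special case $K_\w=1$}
With one weak receiver we have $q_1=1$ and $q_2=0$, so $R_1=(1+\rho)R_0$ and $M_1=D\rho R_0$. The segment from $(R_0,0)$ to $(R_1,M_1)$ therefore lies on the upper bound for $k_\w=1$. This recovers the exact result of~\cite{SWT} for small caches.

\begin{corollary}
If $K_\w=1$ and $0\le M\le D\rho R_0$, then $C(M)=R_0+M/D$.
\end{corollary}

\section{A Joint Cache-Channel Scheme with One Delivery Rule}\label{sec:scheme}

The parameter of the scheme is a nonnegative vector $\rv=(r_0,\ldots,r_{K_\w})$. Its entry $r_m$ is the rate of a file piece stored at exactly $m$ weak receivers. With $r_{-1}:=0$, let
\begin{equation}\label{eq:betam}
\beta_m:=\max\Big\{\frac{r_{m-1}}{C_\w},\ \frac{r_{m-1}+K_\s r_m}{C_\s}\Big\},\qquad m=0,\ldots,K_\w,
\end{equation}
and
\begin{equation}\label{eq:totals}
R(\rv):=\sum_{m=0}^{K_\w}\binom{K_\w}{m}r_m,\qquad
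M(\rv):=\frac{D}{K_\w}\sum_{m=0}^{K_\w}\binom{K_\w}{m}m\,r_m,\qquad
\beta(\rv):=\sum_{m=0}^{K_\w}\binom{K_\w}{m}\beta_m .
\end{equation}
We show that
\begin{equation}\label{eq:claim}
\beta(\rv)\le1\quad\Longrightarrow\quad C\big(M(\rv)\big)\ge R(\rv),
\end{equation}
and then choose $\rv$.

\subsection{Preparations}
Fix $\lambda\in(0,1)$. Write each file $W_d$ as a bit string consisting of pieces $W_{d,\set{T}}$, one for each subset $\set{T}\subseteq\Kw$, where $W_{d,\set{T}}$ has $\lfloor\lambda n r_{|\set{T}|}\rfloor$ bits. With zero-padding, this accommodates any file rate below $\lambda R(\rv)$ once $n$ is large.

\subsection{Caching phase}
Weak receiver $i$ stores all pieces $W_{d,\set{T}}$ with $i\in\set{T}$. It belongs to a fraction $m/K_\w$ of the sets of size $m$, so it stores at most $nM(\rv)$ bits.

\subsection{Delivery phase}
Each $\set{T}\subseteq\Kw$ is given a block of $\lfloor n\beta_{|\set{T}|}\rfloor$ packets. The blocks fit into $n$ channel uses because $\beta(\rv)\le1$. Let
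\begin{equation}\label{eq:xor}
Z_{\set{T}}:=\bigoplus_{i\in\set{T}}W_{d_i,\set{T}\setminus\{i\}},
\qquad
U_{\set{T}}:=\Big(Z_{\set{T}},\ \big(W_{d_j,\set{T}}\big)_{j\in\Ks}\Big),
\end{equation}
where $Z_\emptyset$ is the empty string. In block $\set{T}$ the transmitter sends $\mathsf{G}_{\set{T}}U_{\set{T}}$. Here $\mathsf{G}_{\set{T}}$ is a binary matrix with $F\lfloor n\beta_{|\set{T}|}\rfloor$ rows, known to all terminals.

Each unerased bit is a linear equation in $U_{\set{T}}$. The strong receivers and the weak receivers in $\set{T}$ solve these equations, the latter after substituting the cached pieces $W_{d_j,\set{T}}$, $j\in\Ks$.

Suppose all solutions are unique. Then strong receiver $j$ has every piece of $W_{d_j}$. Weak receiver $i$ lacks only the pieces $W_{d_i,\set{T}\setminus\{i\}}$ with $\set{T}\ni i$. It obtains each of them from $Z_{\set{T}}$, since the other summands of $Z_{\set{T}}$ are in its cache.

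\subsection{Analysis}

\subsubsection{Probability of error}
Draw the matrices uniformly at random. Consider a block $\set{T}$ with $|\set{T}|=m$ and $\beta_m>0$; if $\beta_m=0$, then $U_{\set{T}}$ is empty. A weak receiver in $\set{T}$ has at most $\lambda nr_{m-1}$ unknown bits. A strong receiver has at most $\lambda n(r_{m-1}+K_\s r_m)$. By \eqref{eq:betam}, each therefore has at most $\lambda n\beta_mC'$ unknowns, where $C'$ stands for $C_\w$ or $C_\s$, respectively.

By the law of large numbers, the receiver gets at least $\frac{1+\lambda}{2}n\beta_mC'$ equations with probability tending to one. A fixed wrong assignment of the unknowns satisfies each equation independently with probability $1/2$. Given that many equations, a wrong solution thus exists with probability at most $2^{-(1-\lambda)n\beta_mC'/2}$, which tends to zero.

Uniqueness depends only on the matrix and the erasure pattern, and not on the files or demands. There are at most $K2^{K_\w}$ pairs of a receiver and a block. Hence some fixed choice of matrices makes the error probability tend to zero for all demands. Letting $\lambda\to1$ proves~\eqref{eq:claim}.

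\subsubsection{Choice of the parameter}
The three functions in \eqref{eq:totals} are positively homogeneous. So any $\rv\ne\mathbf{0}$ can be rescaled to satisfy $\beta=1$, and then yields the pair $(R(\rv),M(\rv))/\beta(\rv)$. In the following choices, the entries that are not mentioned are zero.
\begin{itemize}
\item Take $r_0=1$. Then $R(\rv)=1$, $M(\rv)=0$ and $\beta(\rv)=K_\s/C_\s+K_\w/C_\w$. This gives \eqref{eq:pair0}.
\item Take $r_{K_\w}=1$. Then $R(\rv)=1$, $M(\rv)=D$ and $\beta(\rv)=K_\s/C_\s$. This gives \eqref{eq:pairlast}.
\item For $t\in[K_\w]$, take $r_{t-1}=C_\w$ and $r_t=\rho C_\w$. Then $\beta_{t-1}=K_\s C_\w/C_\s$ and $\beta_t=1$, and $\beta_{t+1}=\rho$ if $t<K_\w$. With $B:=\binom{K_\w}{t-1}$ we have $\binom{K_\w}{t}=Bq_t$ and $\binom{K_\w}{t+1}=Bq_tq_{t+1}$. Therefore
\begin{align*}
R(\rv)&=BC_\w(1+q_t\rho),\\
M(\rv)&=\frac{D}{K_\w}BC_\w\big(t(1+q_t\rho)-1\big),\\
\beta(\rv)&=B\big(K_\s C_\w/C_\s+q_t(1+q_{t+1}\rho)\big).
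\end{align*}
This gives \eqref{eq:pairt}.
\end{itemize}
Finally, $\beta(\cdot)$ is convex, while $R(\cdot)$ and $M(\cdot)$ are linear. The pairs covered by \eqref{eq:claim} thus form a convex set, and Theorem~\ref{thm:lower} follows.

\begin{remark}
Taking $r_m=\rho^{m-p}$ on an interval $p\le m\le p'$, and zero elsewhere, gives the pairs of \cite[Cor.~1]{AG} in the same way.
\end{remark}

\section{Upper Bound for General BCs under Arbitrary Demands}\label{sec:upper}

We return to an arbitrary channel and arbitrary cache sizes. For stochastically degraded BCs, the next theorem is \cite[Thm.~9]{SWT}.

\begin{theorem}\label{thm:general}
For every discrete memoryless BC and every nonempty $\set{S}\subseteq[K]$,
\[
C(M_1,\ldots,M_K)\le\Rsym+\frac{M_{\set{S}}}{D}.
\]
\end{theorem}

The proof rests on the following lemma. It says that any set of libraries can be mapped, file by file, onto a product set of almost the same size.

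\begin{lemma}[Binning]\label{lem:bin}
Let $\set{W}$ be a finite set, let $\set{A}\subseteq\set{W}^D$ be nonempty, and let $h\ge1+2\ln|\set{A}|$. There are positive integers $L_1,\ldots,L_D$ and maps $c_d\colon\set{W}\to[L_d]$ such that $L_1\cdots L_D\ge|\set{A}|\,h^{-2D}$ and
\begin{equation}\label{eq:onto}
\big\{\big(c_1(w_1),\ldots,c_D(w_D)\big)\colon\wv\in\set{A}\big\}=[L_1]\times\cdots\times[L_D].
\end{equation}
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $R$ be achievable. Take a caching scheme of rate $R$ and blocklength $n$ whose error probability is below $\epsilon$ for every demand vector. We use only the $D$ cyclic demand vectors
\[
\dv^{(\ell)}:=(1+\ell,\,2+\ell,\,\ldots,\,K+\ell),\qquad\ell\in[D],
\]
where file indices are read modulo $D$. Each of them has distinct entries, because $K\le D$.

\subsubsection{Freezing the caches}
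Given that the library is $\wv$, let $e(\wv)$ be the sum of the error probabilities under these $D$ demand vectors. The mean of $e$ is below $D\epsilon$. By Markov's inequality, at least half of all libraries satisfy $e(\wv)\le2D\epsilon$. The tuple of cache contents $(g_k(\wv))_{k\in\set{S}}$ takes at most $2^{nM_{\set{S}}}$ values. Hence there are constants $(v_k)_{k\in\set{S}}$ and a set $\set{A}\subseteq\set{W}^D$ with
\begin{equation}\label{eq:size}
|\set{A}|\ge|\set{W}|^D\,2^{-nM_{\set{S}}-1}
\end{equation}
such that
\begin{equation}\label{eq:frozen}
e(\wv)\le2D\epsilon\quad\text{and}\quad g_k(\wv)=v_k\qquad\text{for all }\wv\in\set{A},\ k\in\set{S}.
\end{equation}
Apply Lemma~\ref{lem:bin} to $\set{A}$ with $h:=1+2nDR$. This is allowed because $|\set{A}|\le2^{nDR}$.

\subsubsection{A code without caches}
The new code consists of $D$ blocks of length $n$. The message for receiver $k\in\set{S}$ is an arbitrary tuple
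\[
(b_{k,1},\ldots,b_{k,D})\in[L_1]\times\cdots\times[L_D].
\]
In block $\ell$, the transmitter picks a library $\wv\in\set{A}$ with
\[
c_{k+\ell}(w_{k+\ell})=b_{k,k+\ell}\qquad\text{for all }k\in\set{S}.
\]
Such a library exists by \eqref{eq:onto}, since the indices $k+\ell$ are distinct. The transmitter sends $f_{\dv^{(\ell)}}(\wv)$. From its outputs $Y_k^n$ in this block, receiver $k$ estimates $b_{k,k+\ell}$ by
\[
c_{k+\ell}\big(\varphi_{k,\dv^{(\ell)}}(Y_k^n,v_k)\big).
\]
It needs no cache to do so, as $v_k$ is a constant. When $\ell$ runs through $[D]$, so does $k+\ell$. Each receiver therefore estimates its whole message.

\subsubsection{Analysis}
By \eqref{eq:frozen}, each block is a run of the original scheme with the correct cache contents, and it fails with probability at most $2D\epsilon$. So for every choice of messages, the new code fails with probability at most $2D^2\epsilon$. By Lemma~\ref{lem:bin}, by \eqref{eq:size}, and because $\log|\set{W}|\ge nR-1$, its rate to each receiver in $\set{S}$ is
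\[
\frac{\log(L_1\cdots L_D)}{Dn}\ \ge\ R-\frac{M_{\set{S}}}{D}-\frac{2+2\log(1+2nDR)}{n}.
\]
We may take $\epsilon$ arbitrarily small and $n$ arbitrarily large. Hence $\Rsym\ge R-M_{\set{S}}/D$, which proves the theorem.

\begin{remark}
The proof is unchanged if the receivers in $\set{S}$ all read one common cache of size $M_{\set{S}}$. When only these receivers are served, the bound is then attained by caching $\lfloor nM_{\set{S}}/D\rfloor$ bits of each file and sending the rest with an ordinary broadcast code. Thus, on any discrete memoryless BC with $D\ge K$, a common cache provides exactly the local caching gain.
\end{remark}

\appendix[Proof of Lemma~\ref{lem:bin}]

We use induction on $D$, keeping $h$ fixed. For $D=0$ the set $\set{A}$ consists of the empty tuple, and the claim is trivial. Let $D\ge1$.

The \emph{fibre} of a prefix $\mathbf{u}\in\set{W}^{D-1}$ is the set $\{x\in\set{W}\colon(\mathbf{u},x)\in\set{A}\}$. List the nonempty fibres in order of their sizes $a_1\ge a_2\ge\cdots\ge a_J$. We have $\sum_{j}a_j=|\set{A}|$ and $\sum_{j\le J}1/j\le1+\ln|\set{A}|\le h$. So the inequality $a_j<|\set{A}|/(jh)$ cannot hold for all $j$, and we can fix $j$ with
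\begin{equation}\label{eq:harmonic}
j\,a_j\ge|\set{A}|/h .
\end{equation}

Set $L_D:=\lceil a_j/h\rceil$. We claim that some map $c_D\colon\set{W}\to[L_D]$ takes all $L_D$ values on each of the first $j$ fibres. This is clear if $L_D=1$. Otherwise $L_D\le2a_j/h$, and we choose the values of $c_D$ independently and uniformly. The probability that one of the $j$ fibres misses one of the $L_D$ values is at most
\[
jL_D\Big(1-\frac1{L_D}\Big)^{a_j}\le|\set{A}|\exp(-h/2)<1,
\]
where we used $jL_D\le ja_j\le|\set{A}|$. This proves the claim.

Apply the induction hypothesis to the set $\set{A}'\subseteq\set{W}^{D-1}$ of the prefixes of these $j$ fibres, noting that $|\set{A}'|=j\le|\set{A}|$. It supplies $L_1,\ldots,L_{D-1}$ and $c_1,\ldots,c_{D-1}$. Given any $(b_1,\ldots,b_D)\in[L_1]\times\cdots\times[L_D]$, first choose $\mathbf{u}\in\set{A}'$ with $c_d(u_d)=b_d$ for all $d<D$. Then choose $x$ in the fibre of $\mathbf{u}$ with $c_D(x)=b_D$. Since $(\mathbf{u},x)\in\set{A}$, this proves \eqref{eq:onto}. Finally, by \eqref{eq:harmonic},
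\[
L_1\cdots L_D\ \ge\ \frac{j}{h^{2(D-1)}}\cdot\frac{a_j}{h}\ \ge\ \frac{|\set{A}|}{h^{2D}} .
\]
This completes the induction.

\end{document}
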